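\documentclass[oneside,11pt]{amsart}

\usepackage[a4paper,width=150mm,top=27mm,bottom=27mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of critical scattering on waveguides]{A short proof of critical scattering for the nonlinear Schr\"odinger equation on waveguide manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo proved that small data in the critical Sobolev space scatter for the nonlinear Schr\"odinger equation on $\R^m\times\T^n$, for every power $\alpha>4/m$ with $s_c<1+\alpha$. His proof uses atomic spaces, Galilean bilinear estimates and vector-valued fractional calculus. We prove the same theorem from the Euclidean Strichartz estimate for a single pair of exponents and two elementary pointwise inequalities. The first bounds the solution in $L^p_{t,x}L^\infty_y$ with no loss of derivatives. The second gives the chain rule for all orders below $1+\alpha$ at once, and rests on the fact that a Littlewood--Paley projector annihilates polynomials in a function of much lower frequency.
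\end{abstract}

\maketitle

\section{Introduction and main results}
Let $m,n\geq1$ and $\T=\R/2\pi\Z$. We are concerned with the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
(i\partial_t+\Delta_{x,y})u=\pm|u|^\alpha u,\qquad (t,x,y)\in\R\times\R^m\times\T^n,
\end{equation}
whose solutions are understood in the sense of Duhamel's formula. We give a new proof of the following theorem of Luo \cite[Thm.~1.1]{Luo}.

\begin{theorem}\label{main thm}
Set $d=m+n$ and $s_c=\frac d2-\frac2\alpha$, and assume that $\alpha>\frac4m$ and $s_c<1+\alpha$. There is a $\delta>0$ with the following property. Whenever $\|u_0\|_{H^{s_c}(\R^m\times\T^n)}\leq\delta$, equation \eqref{nls} has a solution $u\in C(\R;H^{s_c}(\R^m\times\T^n))$ with $u(0)=u_0$, and there are $\phi^\pm\in H^{s_c}(\R^m\times\T^n)$ for which
\begin{equation}\label{scattering}
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta_{x,y}}\phi^\pm\|_{H^{s_c}(\R^m\times\T^n)}=0.
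\end{equation}
\end{theorem}

\subsubsection*{Background and motivation}
On Euclidean space, the critical small data theory goes back to Cazenave and Weissler \cite{CW}. On product spaces, Tzvetkov and Visciglia \cite{TV1,TV2} treated the NLS as an equation on $\R^m$ for functions with values in a Sobolev space of the compact factor. They showed that the Euclidean Strichartz estimates persist for $L^2_y$-valued functions, and they controlled the nonlinearity through the embedding $H_y^{\frac n2+}\hookrightarrow L^\infty_y$. Tarulli \cite{Tarulli} carried this method over to a range of fractional powers. The embedding costs slightly more regularity than scaling allows, so these results do not reach $H^{s_c}$.

At the critical regularity, Hani and Pausader \cite{HP} treated the quintic equation on $\R\times\T^2$ by means of atomic spaces and multilinear estimates. Kwak and Kwon \cite{KK} then developed a critical local theory for non-algebraic powers on $\T^d$, based on Galilean bilinear estimates and Besov regularity in time. Luo \cite{Luo} obtained Theorem \ref{main thm} by building an anisotropic version of their framework, together with new vector-valued chain rules. To our knowledge, his is the only earlier proof of the theorem in this generality.

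\subsubsection*{Challenges and strategies}
We show that the method of Tzvetkov and Visciglia does reach the critical space. Put $p_0=2+\frac4m$ and $p=\frac{\alpha(m+2)}2$. The argument is built on H\"older's inequality
\[
\big\||u|^\alpha v\big\|_{L^{p_0'}_{t,x}L^2_y}\leq\|u\|^\alpha_{L^p_{t,x}L^\infty_y}\|v\|_{L^{p_0}_{t,x}L^2_y},
\]
and two difficulties have to be resolved.

The first is to bound $u$ in $L^p_{t,x}L^\infty_y$. Each dyadic piece of $u$ can be bounded in this norm with exactly $s_c$ derivatives, but the resulting bounds are only square summable. We therefore add up the pieces at a fixed point $(t,x)$, before integrating. There each piece obeys two bounds, one growing and one decaying geometrically with the frequency, and the smaller of the two is summable (Lemma \ref{lem embedding}). This is Hedberg's device from the theory of Riesz potentials \cite{Hedberg}. It takes the place of the bilinear estimates and of the atomic and $Z^s$-spaces in \cite[Sec.~4--5]{Luo}.

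The second is to put $s_c$ derivatives on $F(u)=|u|^\alpha u$ in mixed norms, where $s_c$ may be large and $F$ has limited smoothness. If $v$ has frequencies much smaller than $N$, then the projector $P_N$ annihilates every polynomial in $v,\bar v$ of degree at most $\lceil\alpha\rceil$. We may thus subtract a Taylor polynomial from $F$ at no cost, and only the remainder has to be estimated (Lemma \ref{lem pointwise}). This takes the place of the fractional calculus in \cite[Sec.~3 and 6]{Luo}. Splitting $F(u)$ at frequency $N$ and using Taylor's formula are classical techniques for composition operators, see \cite[Ch.~5]{RS} and \cite[App.~A]{Tao}. We claim no novelty for them.

The proof ends with a contraction in a norm without derivatives. This idea is due to Kato \cite{Kato} and is also used in \cite{CW,Tarulli,Luo}. Apart from textbook inequalities, the only result that we quote without proof is the Euclidean Strichartz estimate \eqref{euclidean}.

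\subsubsection*{Some final remarks}

\begin{remark}
Each hypothesis serves to sum a geometric series: $\alpha>\frac4m$ in Lemma \ref{lem embedding}, and $s_c<1+\alpha$ in Lemma \ref{lem nonlinear}. We make no claim about the endpoint $\alpha=\frac4m$, which is also excluded in \cite{Luo}.
\end{remark}

\begin{remark}
As in \cite{Luo}, the contraction yields uniqueness in the ball on which it is set up. Here this is the set $\cK$ of Lemma \ref{lem complete}.
\end{remark}

\begin{remark}
We use no dispersion in $y$ and no arithmetic property of the frequencies. The proof therefore applies to any flat torus in place of $\T^n$, once $\Z^n$ is replaced by the dual lattice.
\end{remark}

\section{Notation}
We write $A\lesssim B$ if $A\leq CB$ with $C$ depending only on $m,n,\alpha$ and the cutoff $\eta$ below. Points of $\R^m\times\T^n$ are denoted by $z=(x,y)$, and $\Delta$, $\nabla$ act in $z$. Functions of $z$ are identified with functions on $\R^d$ that are periodic in $y$. The \emph{spectrum} of such a function is the support of its Fourier transform in $\R^m\times\Z^n$.

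\subsubsection*{Fixed numbers}
From now on $F(\zeta)=|\zeta|^\alpha\zeta$, the hypotheses of Theorem \ref{main thm} are in force, and
\[
s=s_c,\qquad \beta=1+\alpha,\qquad k=\lceil\alpha\rceil,\qquad p_0=2+\frac4m,\qquad p=\frac{\alpha(m+2)}2 .
\]
Note that
\begin{equation}\label{numerology}
0<s<\beta,\qquad s-\frac n2=\frac m2-\frac2\alpha>0,\qquad \frac1{p_0'}=\frac1{p_0}+\frac\alpha p,\qquad\frac{p_0}p=\frac4{m\alpha}.
\end{equation}

\subsubsection*{Littlewood--Paley projectors}
The letters $M,N$ range over $\{1,2,4,\dots\}$. Fix $\eta\in C_c^\infty(\R^d;[0,1])$ with $\eta(\xi)=1$ for $|\xi|\leq1$ and $\eta(\xi)=0$ for $|\xi|\geq2$. Let $P_{\leq N}$ be the Fourier multiplier in $z$ with symbol $\eta(\xi/N)$. Put $P_1=P_{\leq1}$ and $P_N=P_{\leq N}-P_{\leq N/2}$ for $N\geq2$, and write $u_N=P_Nu$. For $N\geq2$ the symbol of $P_N$ vanishes on $\{|\xi|\leq N/2\}$, and
\begin{equation}\label{kernel}
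P_Nf(z)=\int_{\R^d}\psi(h)f(z-h/N)\,dh
\end{equation}
with a fixed Schwartz function $\psi$ of integral zero. The operators $P_{\leq N}$ and $N^{-1}\nabla P_{\leq N}$ have the same form, with other Schwartz kernels. By Minkowski's inequality, all these operators are bounded uniformly in $N$ on each space $E=L^a_{t,x}L^b_y$ with $1\leq a,b\leq\infty$. Since $u_N=P_{\leq2N}u_N$, it follows that
\begin{equation}\label{gradient}
\|\nabla u_N\|_E\lesssim N\|u_N\|_E.
\end{equation}
The Cauchy--Schwarz inequality on the Fourier side gives Bernstein's inequalities
\begin{equation}\label{bernstein}
\|P_Nf\|_{L^\infty_{x,y}}\lesssim N^{\frac d2}\|P_Nf\|_{L^2_{x,y}},\qquad
\|P_Nf(x,\cdot)\|_{L^\infty_y}\lesssim N^{\frac n2}\|P_Nf(x,\cdot)\|_{L^2_y}.
\end{equation}

\subsubsection*{Function spaces}
All time integrals in norms are over $\R$, and $C_b$ stands for bounded continuous functions. We work with the Banach spaces
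\[
S=C_b(\R;L^2_{x,y})\cap L^{p_0}_{t,x}L^2_y,\qquad \cN=L^{p_0'}_{t,x}L^2_y,\qquad W=L^p_{t,x}L^\infty_y,
\]
where $S$ carries the sum of the two norms. H\"older's inequality and \eqref{numerology} give
\begin{equation}\label{holder}
\big\||u|^\alpha v\big\|_{\cN}\leq\|u\|_W^\alpha\|v\|_S.
\end{equation}
Since $|F(a)-F(b)|\lesssim(|a|^\alpha+|b|^\alpha)|a-b|$, we deduce that
\begin{equation}\label{lipschitz}
\|F(u)-F(v)\|_{\cN}\lesssim\big(\|u\|_W^\alpha+\|v\|_W^\alpha\big)\|u-v\|_S.
\end{equation}
For $E\in\{S,\cN\}$, the space $E^s$ consists of those $u\in E$ for which
\[
\|u\|_{E^s}:=\Big(\sum_NN^{2s}\|u_N\|_E^2\Big)^{\frac12}<\infty.
\]
If $u\in S^s$, then the series $u=\sum_Nu_N$ converges absolutely in $S$, because $s>0$. It also converges in $C_b(\R;H^s)$, because the spectra of the $u_N$ have bounded overlap. Hence
\begin{equation}\label{continuity}
S^s\hookrightarrow S\cap C_b(\R;H^s).
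\end{equation}

\section{Some preliminary tools}

\subsection{Strichartz estimates}
We recall the Euclidean Strichartz estimate (see \cite{Strichartz} and \cite[Thm.~2.3.3]{Cazenave}). If $f\in L^2(\R^m)$ and $G\in L^{p_0'}(\R\times\R^m)$, then $w(t)=e^{it\Delta_x}f-i\int_0^te^{i(t-\tau)\Delta_x}G(\tau)\,d\tau$ belongs to $C(\R;L^2_x)$ and satisfies
\begin{equation}\label{euclidean}
\|w\|_{L^\infty_tL^2_x}+\|w\|_{L^{p_0}_{t,x}}\lesssim\|f\|_{L^2_x}+\|G\|_{L^{p_0'}_{t,x}}.
\end{equation}
On the waveguide, for $f\in L^2_{x,y}$ and $G\in\cN$ we set
\[
\cD(f,G)(t):=e^{it\Delta}f-i\int_0^te^{i(t-\tau)\Delta}G(\tau)\,d\tau.
\]
The integral converges in $H^{-m}$, since $L^{p_0'}_xL^2_y\hookrightarrow H^{-m}$. The next lemma is due to Tzvetkov and Visciglia, and we include their argument.

\begin{lemma}[\cite{TV1}]\label{lem strichartz}
The function $\cD(f,G)$ belongs to $S$, and
\[
\|\cD(f,G)\|_S\lesssim\|f\|_{L^2}+\|G\|_{\cN},\qquad \|\cD(f,G)\|_{S^s}\lesssim\|f\|_{H^s}+\|G\|_{\cN^s}.
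\]
\end{lemma}

\begin{proof}
Let $w^\ell,f^\ell,G^\ell$, $\ell\in\Z^n$, be the Fourier coefficients in $y$ of $w=\cD(f,G)$, $f$ and $G$. Then $e^{it|\ell|^2}w^\ell$ solves the Euclidean problem with datum $f^\ell$ and forcing term $e^{it|\ell|^2}G^\ell$. Plancherel's theorem, \eqref{euclidean} and Minkowski's inequality (note that $p_0'\leq2\leq p_0$) give
\[
\|w\|_S^2\lesssim\sum_\ell\Big(\|w^\ell\|^2_{L^\infty_tL^2_x}+\|w^\ell\|^2_{L^{p_0}_{t,x}}\Big)
\lesssim\sum_\ell\Big(\|f^\ell\|^2_{L^2_x}+\|G^\ell\|^2_{L^{p_0'}_{t,x}}\Big)\lesssim\|f\|_{L^2}^2+\|G\|_{\cN}^2.
\]
In particular, the Fourier series of $w$ converges in $S$, so $w$ is continuous in time. For the second estimate, apply the first to $P_Nw=\cD(P_Nf,P_NG)$, multiply by $N^s$ and take the $\ell^2$-norm in $N$.
\end{proof}

\subsection{The critical embedding}
The following lemma is our substitute for $H_y^{\frac n2+}\hookrightarrow L^\infty_y$.

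\begin{lemma}\label{lem embedding}
Every $u\in S^s$ satisfies $\|u\|_W\lesssim\|u\|_{S^s}$.
\end{lemma}

\begin{proof}
We may assume that $\|u\|_{S^s}=1$. Define
\[
g(t,x):=\Big(\sum_NN^{2s}\|u_N(t,x,\cdot)\|_{L^2_y}^2\Big)^{\frac12}.
\]
The triangle inequality in $L^{p_0/2}_{t,x}$ shows that $\|g\|_{L^{p_0}_{t,x}}\leq1$. We have $\|u_N(t)\|_{L^2_{x,y}}\leq N^{-s}$ and $\|u_N(t,x,\cdot)\|_{L^2_y}\leq N^{-s}g(t,x)$, so the two inequalities in \eqref{bernstein} yield
\[
\|u_N(t,x,\cdot)\|_{L^\infty_y}\lesssim\min\big\{N^{\frac2\alpha},\,N^{\frac2\alpha-\frac m2}g(t,x)\big\}.
\]
Use the first bound for $N\leq g(t,x)^{2/m}$ and the second for the remaining $N$. Since $\frac2\alpha-\frac m2<0$, both geometric series can be summed, and for almost every $(t,x)$ we obtain
\[
\|u(t,x,\cdot)\|_{L^\infty_y}\leq\sum_N\|u_N(t,x,\cdot)\|_{L^\infty_y}\lesssim g(t,x)^{\frac4{m\alpha}}=g(t,x)^{\frac{p_0}p}.
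\]
Therefore $\|u\|_W^p\lesssim\|g\|_{L^{p_0}_{t,x}}^{p_0}\leq1$.
\end{proof}

\section{Nonlinear estimates}
For $a\in\C$, let $T_a$ be the Taylor polynomial of order $k$ at $a$ of the map $F:\C\simeq\R^2\to\C$. Thus $T_a(b)$ is a polynomial in $b,\bar b$ of degree at most $k$. We first record the standard bound for the remainder.

\begin{lemma}\label{lem taylor}
The map $F$ is of class $C^k$, and $|F(b)-T_a(b)|\lesssim|b-a|^\beta$ for all $a,b\in\C$.
\end{lemma}

\begin{proof}
A partial derivative of $F$ of order $j\leq k$ is smooth away from the origin and positively homogeneous of degree $\beta-j>0$. It therefore tends to zero at the origin, and $F\in C^k$. Let $H$ be a derivative of order $k$, so that its degree is $\gamma=\beta-k\in(0,1]$. If $|b-a|\geq|a|/2$, then $|H(b)-H(a)|\lesssim|a|^\gamma+|b|^\gamma\lesssim|b-a|^\gamma$. Otherwise the mean value theorem gives $|H(b)-H(a)|\lesssim|a|^{\gamma-1}|b-a|\leq|b-a|^\gamma$. Hence $H$ is $\gamma$-H\"older continuous on $\C$, and Taylor's formula gives the claim.
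\end{proof}

The next lemma controls the high frequencies that $F$ creates from low ones.

\begin{lemma}\label{lem pointwise}
Let $N\geq2$, and let $v\in L^2(\R^m\times\T^n)$ have spectrum in $\{|\xi|\leq\frac N{2k}\}$. Then for every $z$,
\[
|P_N[F(v)](z)|\lesssim\int_{\R^d}|\psi(h)|\,|v(z-h/N)-v(z)|^\beta\,dh.
\]
\end{lemma}

\begin{proof}
The function $v$ is smooth and bounded. For $1\leq i+j\leq k$, the product $v^i\bar v^j$ lies in $L^2$ and has spectrum in $\{|\xi|\leq N/2\}$, so $P_N$ annihilates it. The operator \eqref{kernel} also annihilates constants. Consequently, for each fixed $a\in\C$, the continuous function $P_N[T_a(v)]$ vanishes identically. This means that
\[
P_N[F(v)](z)=\int_{\R^d}\psi(h)\,(F-T_a)\big(v(z-h/N)\big)\,dh
\]
for all $z$ and all $a$. Given $z$, choose $a=v(z)$ and apply Lemma \ref{lem taylor}.
\end{proof}

We can now prove the chain rule.

\begin{lemma}\label{lem nonlinear}
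Every $u\in S^s$ satisfies $\|F(u)\|_{\cN^s}\lesssim\|u\|_W^\alpha\|u\|_{S^s}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem embedding} and \eqref{holder}, we have $u\in W$ and $F(u)\in\cN$. Put $c_M=M^s\|u_M\|_S$, and let $L$ be the smallest power of two with $L\geq4k$. Fix $N$ and set
\[
v:=\sum_{M\leq N/L}u_M.
\]
Thus $v=P_{\leq N/L}u$ if $N\geq L$, and $v=0$ otherwise. We estimate $P_N[F(u)-F(v)]$ and $P_N[F(v)]$ separately.

Since $\|v\|_W\lesssim\|u\|_W$, estimate \eqref{lipschitz} gives
\begin{equation}\label{high}
N^s\|P_N[F(u)-F(v)]\|_{\cN}\lesssim\|u\|_W^\alpha N^s\|u-v\|_S\leq\|u\|_W^\alpha\sum_{M>N/L}\Big(\frac NM\Big)^sc_M.
\end{equation}

For $P_N[F(v)]$ we may assume that $N\geq L$. Let $E=L^{\beta p_0'}_{t,x}L^{2\beta}_y$, so that $\|f\|_E^\beta=\||f|^\beta\|_{\cN}$. By \eqref{holder},
\begin{equation}\label{piece}
\|u_M\|_E^\beta\leq\|u_M\|_W^\alpha\|u_M\|_S\lesssim\|u\|_W^\alpha M^{-s}c_M.
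\end{equation}
The spectrum of $v(t)$ lies in $\{|\xi|\leq2N/L\}$ and $2N/L\leq\frac N{2k}$, so Lemma \ref{lem pointwise} applies at each time. Take the $\cN$-norm, and use Minkowski's inequality together with the bound $\|v(t,z-h/N)-v(t,z)\|_E\leq N^{-1}|h|\|\nabla v\|_E$. With \eqref{gradient}, this gives
\[
\|P_N[F(v)]\|_{\cN}\lesssim\big(N^{-1}\|\nabla v\|_E\big)^\beta\int_{\R^d}|\psi(h)||h|^\beta\,dh
\lesssim\Big(\sum_{M\leq N}\frac MN\|u_M\|_E\Big)^\beta.
\]
Set $\varepsilon=1-s/\beta>0$. Inserting \eqref{piece}, we obtain
\begin{equation}\label{low}
N^s\|P_N[F(v)]\|_{\cN}\lesssim\|u\|_W^\alpha\Big(\sum_{M\leq N}\Big(\frac MN\Big)^\varepsilon c_M^{1/\beta}\Big)^\beta
\lesssim\|u\|_W^\alpha\sum_{M\leq N}\Big(\frac MN\Big)^\varepsilon c_M.
\end{equation}
The last step is H\"older's inequality with the weights $(M/N)^\varepsilon$, whose sum is bounded.

The sums on the right of \eqref{high} and \eqref{low} are convolutions of $(c_M)$ with summable sequences in the variable $\log_2M$. By Young's inequality, their $\ell^2$-norms in $N$ are $\lesssim\|(c_M)\|_{\ell^2}=\|u\|_{S^s}$. The lemma follows.
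\end{proof}

\section{Proof of Theorem \ref{main thm}}
The contraction takes place in a ball of $S^s$, with distances measured in $S$.

\begin{lemma}\label{lem complete}
For every $r>0$, the set $\cK:=\{u\in S^s:\|u\|_{S^s}\leq r\}$ is complete for the metric $\|u-v\|_S$.
\end{lemma}

\begin{proof}
Each map $u\mapsto\|P_Nu\|_S$ is continuous on $S$. By Fatou's lemma, $\cK$ is therefore a closed subset of the Banach space $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
Let $\|u_0\|_{H^s}\leq\delta$ and define $\Phi(u):=\cD(u_0,\pm F(u))$, with the sign of \eqref{nls}. By Lemmas \ref{lem strichartz}, \ref{lem embedding} and \ref{lem nonlinear} and estimate \eqref{lipschitz}, there is a constant $C$, independent of $r$ and $\delta$, such that
\[
\|\Phi(u)\|_{S^s}\leq C\delta+Cr^{1+\alpha},\qquad\|\Phi(u)-\Phi(v)\|_S\leq Cr^\alpha\|u-v\|_S
\]
for all $u,v\in\cK$. Choose $r$ with $Cr^\alpha\leq\frac12$, and then $\delta=\frac r{2C}$. Then $\Phi$ maps $\cK$ into itself and is a contraction. By Lemma \ref{lem complete} it has a unique fixed point $u\in\cK$. This is a global solution of \eqref{nls} with $u(0)=u_0$, and $u\in C(\R;H^s)$ by \eqref{continuity}.

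It remains to prove scattering. Let $t_1<t_2$ have the same sign. Apply Lemma \ref{lem strichartz} with $f=0$ and $G=\mathbf 1_{[t_1,t_2]}(t)F(u)$. Together with \eqref{continuity}, it gives
\begin{align*}
\|e^{-it_2\Delta}u(t_2)-e^{-it_1\Delta}u(t_1)\|_{H^s}^2
&=\Big\|\int_{t_1}^{t_2}e^{-i\tau\Delta}F(u(\tau))\,d\tau\Big\|_{H^s}^2\\
&\lesssim\sum_NN^{2s}\big\|\mathbf 1_{[t_1,t_2]}P_N[F(u)]\big\|_{\cN}^2.
\end{align*}
Since $F(u)\in\cN^s$ and $p_0'<\infty$, dominated convergence shows that the right-hand side tends to zero as $t_1,t_2\to+\infty$, and also as $t_1,t_2\to-\infty$. Hence the limits $\phi^\pm:=\lim_{t\to\pm\infty}e^{-it\Delta}u(t)$ exist in $H^s$. As $e^{it\Delta}$ is unitary on $H^s$, this proves \eqref{scattering}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cazenave}
T.~Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

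\bibitem{CW}
T.~Cazenave and F.~B. Weissler, The Cauchy problem for the critical nonlinear Schr\"odinger equation in $H^s$, \emph{Nonlinear Anal.} 14 (1990), 807--836.

\bibitem{HP}
Z.~Hani and B.~Pausader, On scattering for the quintic defocusing nonlinear Schr\"odinger equation on $\R\times\T^2$, \emph{Comm. Pure Appl. Math.} 67 (2014), 1466--1542.

\bibitem{Hedberg}
L.~I. Hedberg, On certain convolution inequalities, \emph{Proc. Amer. Math. Soc.} 36 (1972), 505--510.

\bibitem{Kato}
T.~Kato, On nonlinear Schr\"odinger equations, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 46 (1987), 113--129.

\bibitem{KK}
B.~Kwak and S.~Kwon, Critical local well-posedness of the nonlinear Schr\"odinger equation on the torus, \emph{Ann. Inst. H. Poincar\'e C} (2024), arXiv:2411.17147.

\bibitem{Luo}
Y.~Luo, Critical scattering for the nonlinear Schr\"odinger equation on waveguide manifolds, arXiv:2506.00442.

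\bibitem{RS}
T.~Runst and W.~Sickel, \emph{Sobolev Spaces of Fractional Order, Nemytskij Operators, and Nonlinear Partial Differential Equations}, de Gruyter, 1996.

\bibitem{Strichartz}
R.~S. Strichartz, Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations, \emph{Duke Math. J.} 44 (1977), 705--714.

\bibitem{Tao}
T.~Tao, \emph{Nonlinear Dispersive Equations: Local and Global Analysis}, CBMS Regional Conference Series in Mathematics 106, Amer. Math. Soc., 2006.

\bibitem{Tarulli}
M.~Tarulli, Well-posedness and scattering for the mass-energy NLS on $\R^n\times\mathcal M^k$, arXiv:1510.01710.

\bibitem{TV1}
N.~Tzvetkov and N.~Visciglia, Small data scattering for the nonlinear Schr\"odinger equation on product spaces, \emph{Comm. Partial Differential Equations} 37 (2012), 125--135.

\bibitem{TV2}
N.~Tzvetkov and N.~Visciglia, Well-posedness and scattering for nonlinear Schr\"odinger equations on $\R^d\times\T$ in the energy space, \emph{Rev. Mat. Iberoam.} 32 (2016), 1163--1188.

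\end{thebibliography}

\end{document}
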